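\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\thh}{\tilde{H}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cp}{\mathcal{P}}

\title{Latin Transversals via Homology of Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $n\times n$ array in which no symbol occupies more than $k$ cells. A Latin transversal of $A$ is a set of $n$ cells with distinct rows, columns and symbols. The Lov\'asz Local Lemma provides one when $k\le 27(n-1)/256$. We show that $k\le (n+1)/4$ suffices, also when distinctness of symbols is replaced by independence in a matroid. A similar result holds in every regular bipartite expander. We further show that if $k\le\varepsilon n$, for an absolute $\varepsilon>0$, then $A$ can be partitioned into $n$ Latin transversals. Alon, Spencer and Tetali proved this for powers of $2$ and left general $n$ open. The topological tool is the Kalai--Meshulam non-vanishing criterion for complexes indexed by a geometric lattice.
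\end{abstract}

\section{Introduction}

Let $G$ be a bipartite graph with edge set $E$ and sides $R$ (the rows) and $C$ (the columns), where $|R|=|C|=n$, and let $V=R\cup C$. Parallel edges are allowed. A coloring of $E$ is \emph{$k$-bounded} if each color is used at most $k$ times, and a set of edges is \emph{rainbow} if its colors are distinct. An $n\times n$ array of symbols is the same as a coloring of $K_{n,n}$, and its Latin transversals are the rainbow perfect matchings.

\begin{definition}
A matroid $M$ on $E$ with rank function $\rho$ is \emph{$k$-sparse} if $|S|\le k\rho(S)$ for all $S\subset E$.
\end{definition}
\noindent
The rainbow sets of a $k$-bounded coloring form a $k$-sparse matroid.

The question of how large $k$ may be if every $k$-bounded array is to have a Latin transversal goes back to Stein \cite{St}. For even $n$, the cyclic Latin square rules out $k=n$. Pokrovskiy and Sudakov \cite{PS} disproved Stein's conjecture on almost full transversals for $k=n$; see \cite{ABKZ,CC} for positive results on such partial transversals. For full transversals, Erd\H{o}s and Spencer \cite{ES} introduced the lopsided Local Lemma and showed that $k\le(n-1)/16$ is enough. The best constant known to us is due to Bissacot, Fern\'andez, Procacci and Scoppola.

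\begin{theorem}[\cite{BFPS}]
\label{t:bfps}
If $k\le \frac{27}{256}(n-1)$, then every $k$-bounded $n\times n$ array has a Latin transversal.
\end{theorem}
\noindent
Coulson and Perarnau \cite{CP} obtained a linear bound for Dirac bipartite graphs. In another direction, Alon, Spencer and Tetali proved the following.

\begin{theorem}[\cite{AST}]
\label{t:ast}
There is an $\varepsilon>0$ such that if $n$ is a power of $2$, then every $\varepsilon n$-bounded $n\times n$ array can be partitioned into $n$ Latin transversals.
\end{theorem}
\noindent
They left open whether this holds for all $n$. Approximate decompositions, under an additional bound on the repetitions in each row and column, were found in \cite{KKKO,MPS}.

We approach these problems through the \emph{non-matching complex}
$$X=\{A\subset E: A \text{ contains no perfect matching of } G\}.$$
A matroid $M$, viewed as the complex of its independent sets, has no independent perfect matching precisely when $M\subset X$. This is the setting of the topological colorful Helly theorem \cite{KM05}. The complex $X$ is $(2n-2)$-Leray, a fact used for rainbow matchings in \cite{AHJ,HL} (see also \cite{LSW}). But the colorful Helly theorem then only gives a $K\in X$ with $\rho(E\setminus K)\le 2n-2$, and in $K_{n,n}$ the complement of a row already has this property. The idea of Kalai and Meshulam's relative theorem \cite{KM21} is that a spectral sequence over a lattice of flats locates the obstruction in a single link, so the global Leray number is not needed. We combine this with the observation that $\lk(X,K)$ has homology in high degree only if $K$ misses many edges.

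For $U\subset V$ let $\ex(U)=|U\cap R|-|U\cap C|$, and call $U$ \emph{unbalanced} if $\ex(U)\ge1$. Let $\partial^+U$ be the set of edges whose row is in $U$ and whose column is not. By Hall's theorem, $A\subset E$ contains a perfect matching iff it meets $\partial^+U$ for every unbalanced $U$. Our basic result is a matroid version of this criterion.

\begin{theorem}
\label{t:chain}
Let $M$ be a matroid on $E$. Suppose that
$$\rho(\partial^+U_0\cup\cdots\cup\partial^+U_d)\ge d+1$$
for every $d\geq 0$ and every chain $U_0\subsetneq\cdots\subsetneq U_d$ of unbalanced sets. Then $G$ has a perfect matching that is independent in $M$.
\end{theorem}
\noindent
A chain has at most $2n-1$ members, so this contains Drisko's theorem \cite{Dr} for $2n-1$ perfect matchings. Its main consequence is the following improvement of Theorem \ref{t:bfps}.

\begin{theorem}
\label{t:latin}
If $k\le(n+1)/4$, then every $k$-sparse matroid on the edges of $K_{n,n}$ has an independent perfect matching. In particular, every $k$-bounded $n\times n$ array has a Latin transversal.
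\end{theorem}
\noindent
We do not determine the optimal constant, which may well be $1$.

The method needs neither density nor short cycles. For $F\subset E$ and $U\subset V$, let $e_F(U)$ be the number of edges of $F$ with exactly one end in $U$, and let $\|U\|=\min\{|U|,|V\setminus U|\}$. The \emph{expansion} of $F$ is
$$h(F)=\min_{\emptyset\ne U\subsetneq V}\frac{e_F(U)}{\|U\|},$$
and $h(G)=h(E)$. For example, $h(K_{n,n})\ge n/2$.

\begin{theorem}
\label{t:exp}
If $G$ is regular and $0<k\le h(G)/4$, then every $k$-sparse matroid on $E$ has an independent perfect matching.
\end{theorem}
\noindent
The constant $1/4$ here cannot be replaced by any number greater than $2$, even for colorings. Our last result, applied to $K_{n,n}$ with $\alpha=1/2$, settles the problem of Alon, Spencer and Tetali.

\begin{theorem}
\label{t:dec}
For every $\alpha>0$ there is an $\varepsilon>0$ with the following property. If $G$ is $\Delta$-regular and $h(G)\ge\alpha\Delta$, then for every $\varepsilon\Delta$-bounded coloring, $E$ can be partitioned into rainbow perfect matchings. In particular, Theorem \ref{t:ast} holds for all $n$.
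\end{theorem}
\noindent
As in \cite{AST}, the proof halves the degree repeatedly, but it works with expanders instead of complete bipartite graphs. Topology enters it only through Theorem \ref{t:exp}, which removes a matching whenever the degree is odd. The other ingredients are the Local Lemma and flows.

Section \ref{s:links} bounds the homology of the links of $X$ in terms of chains of unbalanced sets. Section \ref{s:nonv} recalls the criterion of \cite{KM21} and deduces Theorem \ref{t:chain}. Theorems \ref{t:latin} and \ref{t:exp} are proved in Section \ref{s:es}, and Theorem \ref{t:dec} in Section \ref{s:dec}. Homology is taken over a fixed field.

\section{Links via Chains of Unbalanced Sets}
\label{s:links}

The link of $K\subset E$ is $\lk(X,K)=\{A\subset E\setminus K: K\cup A\in X\}$. It is void, and has no homology, if $K\notin X$. For $A\subset E$ let
$$\cp_A=\{U\subset V:\ \ex(U)\ge1,\ \partial^+U\cap A=\emptyset\},$$
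ordered by inclusion, and let $\Gamma_A$ be its order complex. Then $\Gamma_A\cap\Gamma_B=\Gamma_{A\cup B}$.

\begin{lemma}
\label{l:contr}
If $A\in X$ then $\Gamma_A$ is contractible. If $A\notin X$ then $\Gamma_A$ is empty.
\end{lemma}
\begin{proof}
By Hall's theorem, $\cp_A\ne\emptyset$ iff $A\in X$. Suppose $A\in X$. Call $U\subset V$ closed if $\partial^+U\cap A=\emptyset$. Unions and intersections of closed sets are closed. Let $W$ be a closed set with the largest value of $\ex$, so that $W\in\cp_A$. For $U\in\cp_A$,
$$\ex(U\cap W)=\ex(U)+\ex(W)-\ex(U\cup W)\ge \ex(U)\ge1 .$$
Hence $U\mapsto U\cap W$ is an order preserving map of $\cp_A$ to itself. Comparable order preserving maps are homotopic \cite{Bj}, and $U\supset U\cap W\subset W$. The identity of $\Gamma_A$ is therefore homotopic to a constant map.
\end{proof}

\begin{proposition}
\label{p:link}
Let $d\ge0$ and suppose $\thh_{d-1}(\lk(X,K))\ne0$. Then there is a chain $U_0\subsetneq\cdots\subsetneq U_d$ of unbalanced sets with $\partial^+U_i\subset E\setminus K$ for all $i$.
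\end{proposition}
\begin{proof}
The hypothesis implies $K\in X$, so $\Gamma_K$ is contractible. Consider its subcomplex
$$\Gamma'=\bigcup_{e\in E\setminus K}\Gamma_{K\cup\{e\}}.$$
For a nonempty $A\subset E\setminus K$ we have $\bigcap_{e\in A}\Gamma_{K\cup\{e\}}=\Gamma_{K\cup A}$. By Lemma \ref{l:contr} this intersection is contractible if $A\in\lk(X,K)$, and empty otherwise. The nerve theorem \cite{Bj} gives $\Gamma'\simeq\lk(X,K)$, where both sides may be empty. The exact sequence of the pair now yields
$$H_d(\Gamma_K,\Gamma')\cong\thh_{d-1}(\Gamma')\cong\thh_{d-1}(\lk(X,K))\ne0 .$$
Thus $\Gamma_K$ has a $d$-dimensional simplex, which is the required chain.
\end{proof}

\section{Non-Vanishing Homology and Independent Matchings}
\label{s:nonv}

We use the following consequence of the Kalai--Meshulam spectral sequence.

\begin{theorem}[{\cite[Corollary 3.3]{KM21}}]
\label{t:km}
Let $N$ be a matroid of rank $m\ge1$ on $E$. Let $Z_F$ be simplicial complexes indexed by the flats $F\ne E$ of $N$, such that $Z_F\cup Z_{F'}=Z_{F\cap F'}$ for all $F,F'$, and $\bigcap_F Z_F=\{\emptyset\}$. Then $\thh_{m-\rho_N(F)-2}(Z_F)\ne0$ for some flat $F\neq E$.
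\end{theorem}

The next statement is established in the course of the proof of the main theorem of \cite{KM21}. It is closely related, by Alexander duality, to the matroid Hall theorem of Aharoni and Berger \cite{AB}. We repeat the argument of \cite{KM21}, since we need the conclusion for an individual link.

\begin{proposition}[\cite{KM21}]
\label{p:km}
Let $M\subset Y$, where $M$ is a matroid on $E$ with rank function $\rho$, and $Y$ is a complex on $E$ with $E\notin Y$. Then there is a $K\subset E$ such that
$$\thh_{\rho(E\setminus K)-1}(\lk(Y,K))\ne0 .$$
\end{proposition}
\begin{proof}
Let $N$ be the dual matroid of $M$. Its rank $m$ is positive because $E\notin M$. Let $D=\{\sigma\subset E: E\setminus\sigma\notin Y\}$. For a flat $F\ne E$ of $N$, let $Z_F$ be the order complex of the poset of faces of $D$ that are not contained in $F$.

A chain of faces lies in $Z_F$ iff its smallest member is not contained in $F$. Hence $Z_F\cup Z_{F'}=Z_{F\cap F'}$. If $\sigma\in D$, then $E\setminus\sigma$ is dependent in $M$, so $\sigma$ does not span $N$ and lies in a flat $F\ne E$. Hence $\bigcap_FZ_F=\{\emptyset\}$.

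Let $K$ be the flat given by Theorem \ref{t:km}, and let $S=E\setminus K$. The formula for the dual rank gives $m-\rho_N(K)=|S|-\rho(S)$. The map $\sigma\mapsto\sigma\setminus K$ shows that $Z_K$ is homotopy equivalent to the induced complex $D[S]$. This complex is the Alexander dual of $\lk(Y,K)$ on the set $S$. Therefore
$$0\ne\thh_{|S|-\rho(S)-2}(D[S])\cong\thh^{\rho(S)-1}(\lk(Y,K)).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:chain}]
Deleting the loops of $M$ from $E$ does not affect the hypothesis, so assume there are none. The case $d=0$ of the hypothesis shows that $\partial^+U\ne\emptyset$ for every unbalanced $U$, so $E\notin X$.

Suppose that no perfect matching is independent, that is, $M\subset X$. Apply Proposition \ref{p:km} with $Y=X$, and let $d=\rho(E\setminus K)$. Then $\thh_{d-1}(\lk(X,K))\ne0$. Proposition \ref{p:link} provides a chain $U_0\subsetneq\cdots\subsetneq U_d$ of unbalanced sets with
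$$\rho(\partial^+U_0\cup\cdots\cup\partial^+U_d)\le\rho(E\setminus K)=d,$$
contrary to the hypothesis.
\end{proof}

\section{A Topological Erd\H{o}s--Spencer Theorem}
\label{s:es}

Fix a chain $U_0\subsetneq\cdots\subsetneq U_d$ of unbalanced sets, and let $S=\bigcup_j\partial^+U_j$. The sizes $|U_j|$ are distinct integers between $1$ and $2n-1$. A $k$-sparse matroid has $\rho(S)\ge|S|/k$. By Theorem \ref{t:chain}, both proofs below thus reduce to showing that
\begin{equation}
\label{e:goal}
|S|\ge k(d+1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:latin}]
Number the rows $r_1,\ldots,r_n$ and the columns $c_1,\ldots,c_n$ so that every $U_j$ has the form $\{r_1,\ldots,r_{a_j}\}\cup\{c_1,\ldots,c_{b_j}\}$. Let $i_j=\lceil|U_j|/2\rceil\in\{1,\ldots,n\}$. Since $a_j>b_j$, we have $a_j\ge i_j$ and $b_j\le i_j-1$. Consequently $\partial^+U_j$ contains every edge $r_pc_q$ with $p\le i_j\le q$.

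The set $I=\{i_0,\ldots,i_d\}$ has at least $(d+1)/2$ elements. For each $i\in I$, the set $S$ contains the row segment $\{r_ic_q:q\ge i\}$ and the column segment $\{r_pc_i:p\le i\}$. Their sizes add up to $n+1$. An edge lies in at most one row segment and at most one column segment, so
$$|S|\ge\frac{|I|(n+1)}{2}\ge\frac{(d+1)(n+1)}{4}\ge k(d+1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
Let $\Delta$ be the degree of $G$. The positive integers $\|U_0\|,\ldots,\|U_d\|$ take each value at most twice, so some member $U$ of the chain has $\|U\|\ge(d+1)/2$. Let $\partial^-U$ be the set of edges whose column is in $U$ and whose row is not. Comparing the degree sums of $U\cap R$ and $U\cap C$ gives
$$|\partial^+U|-|\partial^-U|=\Delta\,\ex(U)>0 .$$
Hence
$$|S|\ge|\partial^+U|>\frac{e_E(U)}{2}\ge\frac{h(G)(d+1)}{4}\ge k(d+1).\qedhere$$
\end{proof}

\noindent
{\bf Example.} Let $a\ge1$ and $p\ge2$. Take rows $r_0,\ldots,r_p$ and columns $c_0,\ldots,c_p$. For $1\le i\le p$, take $a$ copies of $r_0c_i$, $a$ copies of $r_ic_0$, and $a(p-1)$ copies of $r_ic_i$. This graph is $ap$-regular. Give color $i$ to all copies of $r_0c_i$ and $r_ic_0$, and a new color to each remaining edge. The coloring is $2a$-bounded. A perfect matching that uses $r_0c_i$ must also use $r_ic_0$, so no perfect matching is rainbow.

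A cut that separates $r_i$ from $c_i$, for some $0\le i\le p$, has at least $ap$ edges. In any other cut, one side consists of $j$ pairs $\{r_i,c_i\}$ with $i\ge1$, and the cut has $2aj$ edges. Thus $h(G)\ge ap/(p+1)$. Letting $p$ grow proves the claim that follows Theorem \ref{t:exp}.

\section{Partitions into Rainbow Matchings}
\label{s:dec}

The first lemma divides an expander into expanders while spreading each color evenly. Applying the Local Lemma to connected vertex sets for this purpose is an idea of Frieze and Molloy \cite{FM}. We use Hoeffding's inequality and the general Local Lemma as in \cite{AS}.

\begin{lemma}
\label{l:split}
Let $G$ be a $\Delta$-regular edge-colored graph with $\Delta\ge8$. Let $2\le Q\le\Delta$ and $t=2\sqrt{\Delta\ln\Delta}$. There is a partition $E=P_1\cup\cdots\cup P_Q$ such that:
\begin{enumerate}
\item[(a)] $|e_{P_i}(U)-e_E(U)/Q|\le t\|U\|$ for all $i$ and all $U\subset V$.
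\item[(b)] Any $\ell$ consecutive parts together contain at most $\lceil\ell\kappa/Q\rceil$ edges of a color that is used $\kappa$ times.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide each color class into groups of size $Q$ and at most one smaller group. For each group $\{e_0,\ldots,e_{s-1}\}$, independently choose a uniform $\tau\in\mathbb{Z}_Q$, and put $e_j$ in the part with index $\tau+\lfloor jQ/s\rfloor$ modulo $Q$. Any $\ell$ consecutive parts receive at most $\lceil\ell s/Q\rceil$ edges of this group. Summing over the groups of a color gives (b). In particular, each part receives at most one edge of each group.

For a nonempty $U$ that induces a connected subgraph, let $B_U$ be the event that
$$|e_{P_i}(U)-e_E(U)/Q|>t|U|\quad\text{for some } i.$$
The variable $e_{P_i}(U)$ has mean $e_E(U)/Q$, and it is a sum of at most $\Delta|U|$ independent $\{0,1\}$-variables. By Hoeffding's inequality,
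$$\Pr(B_U)\le2Q\exp(-2t^2|U|/\Delta)\le2\Delta^{1-8|U|}.$$
The event $B_U$ is determined by at most $\Delta|U|$ groups, whose edges have at most $2\Delta^2|U|$ endpoints. If $B_{U'}$ involves one of these groups, then $U'$ contains one of these endpoints. A vertex lies in at most $\Delta^{2s}$ connected sets of size $s$. Put $x_U=\Delta^{-5|U|}$. Summing over the sets $U'$ just described,
$$\sum_{U'}x_{U'}\le2\Delta^2|U|\sum_{s\ge1}\Delta^{-3s}\le\frac{|U|}{2}.$$
It follows that
$$x_U\prod_{U'}(1-x_{U'})\ge\Delta^{-5|U|}\exp(-|U|)\ge\Pr(B_U).$$
By the Local Lemma, there is an outcome in which no $B_U$ occurs. For an arbitrary $U$, the quantities $e_{P_i}(U)$ and $e_E(U)$ are additive over the components of $G[U]$, so the deviation in (a) is at most $t|U|$. The same bound for $V\setminus U$ completes the proof.
\end{proof}

Part (a) implies that
\begin{equation}
\label{e:parts}
|\deg_{P_i}(v)-\Delta/Q|\le t\quad\text{for all } v\in V,\qquad h(P_i)\ge h(G)/Q-t .
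\end{equation}
The second lemma uses this expansion to make the degrees exactly equal. A set of edges is \emph{$m$-regular} if every vertex of $V$ has degree $m$ in it.

\begin{lemma}
\label{l:reg}
In the setting of Lemma \ref{l:split}, suppose that $h(G)\ge4Q^2t$. Then for every $1\le i\le Q$ there is a $\lfloor(i-\frac12)\Delta/Q\rfloor$-regular set $T_i$ with
$$P_1\cup\cdots\cup P_{i-1}\subset T_i\subset P_1\cup\cdots\cup P_i .$$
\end{lemma}
\begin{proof}
Write $m=\lfloor(i-\frac12)\Delta/Q\rfloor$, $W=P_1\cup\cdots\cup P_{i-1}$ and $P=P_i$. For $v\in V$ let
$$\gamma(v)=m-\deg_W(v)-\tfrac12\deg_P(v).$$
By (\ref{e:parts}), $|\gamma(v)|\le Qt+1\le h(P)/2$. Define $\beta=\gamma$ on $R$ and $\beta=-\gamma$ on $C$. The sum of $\gamma$ over either side is $nm-|W|-|P|/2$, so $\beta(V)=0$. Hence for all $U\subset V$,
$$|\beta(U)|\le\tfrac12 h(P)\|U\|\le\tfrac12e_P(U).$$
This is the cut condition for a flow with supplies $\beta$ in the graph $P$, where each edge has capacity $1/2$ in either direction. By the max-flow min-cut theorem, there is an $f:P\to[-\frac12,\frac12]$, measured from rows to columns, with $\sum_{e\ni v}f(e)=\gamma(v)$ for all $v$.

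The weights $\frac12+f(e)$ lie in $[0,1]$, and their sum at $v$ is the integer $m-\deg_W(v)$. The incidence matrix of a bipartite graph is totally unimodular \cite{Sch}, so some $H\subset P$ has these degrees. Take $T_i=W\cup H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dec}]
Let $\Delta_0$ be a sufficiently large integer depending only on $\alpha$, and let $\varepsilon=1/(4\Delta_0)$. Call a colored $\Delta$-regular bipartite graph $G$ \emph{admissible} if $\Delta\ge\Delta_0$,
$$h(G)\ge\alpha\Delta-\Delta^{0.9},$$
and the coloring is $k$-bounded for
$$k=\varepsilon\Delta(1+\Delta^{-0.1})+3 .$$
A graph as in the theorem that has an edge satisfies $\varepsilon\Delta\ge1$, and is therefore admissible. We show by induction on $\Delta$ that every admissible graph can be partitioned into rainbow perfect matchings. The implied constants below are absolute.

\medskip\noindent
{\bf The case $\Delta\le2\Delta_0$.} Here $k\le4$. Apply Lemmas \ref{l:split} and \ref{l:reg} with $Q=8$, which is possible since $\Delta_0$ is large. Put $T_0=P_0=P_9=\emptyset$ and $T_9=E$. Then $T_0\subset T_1\subset\cdots\subset T_9$. Each difference $T_{i+1}\setminus T_i$ is regular and is contained in $P_i\cup P_{i+1}$. By (b) it contains at most $\lceil2\cdot4/8\rceil=1$ edge of each color. K\"onig's edge coloring theorem partitions it into perfect matchings, and all of them are rainbow.

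\medskip\noindent
{\bf The case $\Delta>2\Delta_0$.} Let $\Delta'=\lfloor\Delta/2\rfloor\ge\Delta_0$. Since $\Delta_0$ is large,
$$k\le\frac{\Delta}{2\Delta_0}+3\le\frac{h(G)}{4}.$$
If $\Delta$ is odd, remove a rainbow perfect matching, which exists by Theorem \ref{t:exp}. If $\Delta$ is even, remove nothing. The remaining graph $G'$ is $2\Delta'$-regular. A matching has at most $\|U\|$ edges leaving any set $U$, so $h(G')\ge h(G)-1$.

Choose an odd integer $Q$ with $\Delta^{0.2}\le Q\le\Delta^{0.2}+2$, and apply Lemma \ref{l:split} to $G'$. As $Q^2t=O(\Delta^{0.9}\sqrt{\ln\Delta})$, Lemma \ref{l:reg} applies too. Let $G_1=T_{(Q+1)/2}$, and let $G_2$ be its complement in $G'$. Both graphs are $\Delta'$-regular. Each contains $(Q-1)/2$ of the parts, and each is contained in $(Q+1)/2$ consecutive parts. It remains to check that they are admissible.

Expansion is superadditive over disjoint edge sets. Using (\ref{e:parts}) and $h(G')\le\Delta$, we get for $j=1,2$
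$$h(G_j)\ge\frac{Q-1}{2}\left(\frac{h(G')}{Q}-t\right)\ge\frac{\alpha\Delta}{2}-\frac{\Delta^{0.9}}{2}-O(\Delta^{0.8})\ge\alpha\Delta'-(\Delta')^{0.9}.$$
The last inequality holds for large $\Delta$ because $2^{-0.9}>1/2$. By (b), the number of edges of any one color in $G_j$ is at most
$$\Big(1+\frac1Q\Big)\frac k2+1\le\varepsilon\Delta'\big(1+\Delta^{-0.1}+O(\Delta^{-0.2})\big)+3\le\varepsilon\Delta'\big(1+(\Delta')^{-0.1}\big)+3 .$$
Here we used $Q\ge3$ and $(\Delta')^{-0.1}\ge2^{0.1}\Delta^{-0.1}$. Thus $G_1$ and $G_2$ are admissible, and the induction hypothesis partitions both of them into rainbow perfect matchings.
\end{proof}

\end{document}
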